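# Quadratic Lower Bounds for Feedback Elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circuit can contain cycles and still compute a function of its current inputs. Riedel and Bruck showed that such a circuit with $m$ gates has an acyclic equivalent with $m^2$ gates of the same fan-in, and gave examples in which about $2m$ are necessary.

We prove that the quadratic bound is optimal up to a constant factor when gates may compute arbitrary functions. For Boolean circuits this holds at every fan-in $d\ge m^5$, so that feedback can save a factor $\Omega(d^{1/5})$. It also holds at fan-in two, provided that signals range over a sufficiently large finite alphabet.

Both results are unconditional and concern functions with a single output. They are obtained by composing random components in an order that is part of the input.

## 1 Introduction

Combinational circuits are usually defined to be acyclic, but acyclicity is only a sufficient condition for their good behaviour. A cycle does no harm if, on every input, some gate along it can produce its value without waiting for the others. Such cycles arise when hardware is shared between computations [21, 13], and they have a well understood semantics [14].

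How many gates can they save? Rivest [20] found a monotone function on which the saving approaches a factor $3/2$. Riedel and Bruck [19] compared cyclic and acyclic circuits of the same fan-in, with no restriction on the gates of the latter. They obtained a factor approaching $2$, and showed that $m^2$ acyclic gates always suffice to replace $m$ cyclic ones. More recently, cyclic circuits were shown to simulate random access machines with polylogarithmic overhead [9, 8]. This suggests a much larger gap, but does not prove one, because the corresponding acyclic lower bounds are missing. To our knowledge, two has remained the largest proven factor for unrestricted gates.

We show that the worst-case cost of eliminating feedback is $\Theta(m^2)$, in each of two settings.

- **Boolean signals** (Theorem 7). For large $m$ and every $d\geq m^5$, some circuit with $m+1$ gates of fan-in $d$ has no acyclic equivalent with at most $m^2/1000$ gates of fan-in $d$.
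- **Binary gates** (Theorem 10). Over an alphabet that is large in terms of $m$, some circuit with at most $m$ gates of fan-in two has no acyclic equivalent with fewer than $cm^2$ such gates. Here $c>0$ is an absolute constant.

One parameter grows with $m$ in each result. We do not settle the case in which the fan-in and the alphabet are both fixed.

The idea is that a cyclic circuit can decide at run time in which order to use its components, whereas an acyclic circuit must commit to an order in advance. If the components are sealed boxes, a quadratic bound follows easily. The work lies in showing that an arbitrary circuit gains at most a constant factor by opening the boxes.

*Structure of the paper.* We explain the basic example in §2 and fix the model in §3. In §4 we state a lower bound for communication protocols, which we transfer to Boolean circuits in §5. Binary gates are treated in §6, and §7 discusses related work. The appendices prove the technical statements.

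## 2 Motivating Example

Consider two components $h_1,h_2$, a datum $v$ and a control bit $p$, wired as follows:
$$v_1=h_1(\text{if } p \text{ then } v_2 \text{ else } v),\qquad v_2=h_2(\text{if } p \text{ then } v \text{ else } v_1).$$
The wiring is cyclic, yet each value of $p$ cuts the cycle. One copy of each component thus yields both $h_2(h_1(v))$ and $h_1(h_2(v))$. The example appears in [21, 13], and Heath [8] extends it to $N$ components applied in any order.

Suppose that an acyclic circuit does the same by routing data through copies of the components. List the copies in topological order. This list must contain every permutation of the components as a subsequence. Build a permutation by always choosing the unused component whose next occurrence is furthest away. This shows that the list has length at least $N+(N-1)+\dots+1$.

For general circuits the conclusion is false. Suppose that the $h_i$ are unary operations on an alphabet large enough to name a permutation. Then the entire composite is a single binary gate, with arguments $p$ and $v$.

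We rule out such shortcuts in two ways. In §5 each component has so much private input that a gate can read only one component's worth. In §6 each component has so large a truth table that a gate can store only one component's worth. In both cases we must still deal with gates that hold a little of every component.

## 3 Background: Circuits with Feedback

**Circuits.** Let $\Sigma$ be a finite alphabet. A *circuit of fan-in $d$* over $\Sigma$ consists of inputs and gates, with one gate designated as the output. Each gate has $r\le d$ arguments, which are inputs or gates, and is labelled by an arbitrary function $\Sigma^r\to\Sigma$. The *size* of a circuit is its number of gates. We always number the gates of an acyclic circuit in topological order.

**Semantics.** We use the standard least fixed point semantics [13, 19]. Given values for the inputs, all gates start undefined. A gate *settles* on $a$ once its function returns $a$ for every way of filling in its undefined arguments. The outcome does not depend on the order in which gates settle. A circuit is *combinational* if all its gates settle on every input. It then computes the function given by its output gate.

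**Proposition 1** ([19]). *A combinational circuit of size $m$ has an acyclic equivalent with the same fan-in and size at most $m^2$.*

*Proof.* Take $m$ layers, each containing a copy of every gate. A copy reads its gate arguments from the preceding layer, or uses constants if it is in the first layer. By induction, a gate that settles within $r$ parallel rounds has its correct value from layer $r$ onwards. All gates settle within $m$ rounds. ∎

**Conventions.** Logarithms are binary and $[m]=\{1,\dots,m\}$. Size parameters are assumed to be sufficiently large. We use Hoeffding's inequality: the mean of $n$ independent $[0,1]$-valued variables deviates from its expectation by more than $\varepsilon$, in a given direction, with probability at most $\exp(-2n\varepsilon^2)$.

## 4 Protocols with a Fixed Order of Speakers

Let $W=\lfloor 2\log m\rfloor$ and $k=\lceil m/2\rceil$. Let $Z$ be the set of maps $\{0,1\}^W\to\{0,1\}$, so that $|Z|\le 2^{m^2}$. There are $m$ players, and player $i$ holds a table $z_i\in Z$. A permutation $\pi$ of $[m]$ determines bits
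$$b_t=z_{\pi(t)}(b_{t-W},\dots,b_{t-1})\qquad(1\le t\le m),\tag{1}$$
where $b_t=0$ for $t\le0$. We put $F_\pi(z_1,\dots,z_m)=b_k$.

**Definition 2.** A *schedule* is a word $\alpha_1\cdots\alpha_S$ over $[m]$. A *protocol* with this schedule produces $S$ bits, the $j$-th being a function of $z_{\alpha_j}$ and the preceding bits. It *determines* $F_\pi$ if $F_\pi(z)$ is a function of these $S$ bits.

If the players speak in the order $\pi$, then $k$ bits suffice. No short schedule is suitable for all orders, even if the protocol may depend on $\pi$.

**Proposition 3.** *For every schedule of length $S\le m^2/1000$ there is a permutation $\pi$ such that no protocol with this schedule determines $F_\pi$.*

The proof is in Appendix A. We choose $\pi$ so that each player has been almost silent shortly before its table is needed. It may have spoken often earlier on, but it did not then know which entry would matter.

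## 5 Boolean Gates of Polynomial Fan-In

In this section $\Sigma=\{0,1\}$ and $d\ge m^5$. We set
$$\kappa=m+\lceil\log m!\rceil,\qquad L=d-\kappa,\qquad \Gamma=\lfloor100L/m^2\rfloor,\qquad\varepsilon=2^{-2m^3}.$$
Note that $L\ge m^5/2$ and $\Gamma\ge40m^3$.

### 5.1 The Cyclic Circuit

The inputs are $m$ *blocks* $x_1,\dots,x_m\in\{0,1\}^L$ and a control word $p$ of length $\lceil\log m!\rceil$. The control word denotes a permutation $\pi$ through a fixed surjection. Given a map $G\colon\{0,1\}^L\to Z$, define
$$f_G(p,x_1,\dots,x_m)=F_\pi\big(G(x_1),\dots,G(x_m)\big).$$

**Proposition 4.** *The function $f_G$ has a combinational circuit of size $m+1$ and fan-in $d$.*

*Proof.* Take gates $g_1,\dots,g_m$, where $g_i$ reads $p$, $x_i$ and the other $m-1$ gates. When $i=\pi(t)$, it returns
$$G(x_i)(g_{\pi(t-W)},\dots,g_{\pi(t-1)}),$$
with $0$ in place of terms whose index is not positive. For fixed $p$, this gate ignores all gates that come later in $\pi$. Hence, by induction, $g_{\pi(t)}$ settles on $b_t$. The output gate reads $p$ and $g_1,\dots,g_m$, and returns $g_{\pi(k)}$. ∎

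### 5.2 Owners and Strategies

Consider any acyclic circuit of fan-in $d$ on these inputs, with $S\le m^2/1000$ gates. The definitions in this subsection depend on the circuit, but not on $G$.

**Owners.** The *deficit* of a gate is the minimum, over all blocks, of the number of bits of the block that it does not read. Among the $S+1$ intervals $[r\Gamma,(r+1)\Gamma)$ with $0\le r\le S$, one contains no deficit. Let $[\Delta,\Delta+\Gamma)$ be the first such interval. Then $\Delta+\Gamma\le(S+1)\Gamma\le L/9$.

A gate of deficit less than $\Delta$ is *owned* by the block that attains the minimum. The other gates are *unowned*. Since the fan-in is $L+\kappa$, the owner is unique, and:

- **(a)** an owned gate reads at most $\Delta+\kappa$ bits from the other blocks;
- **(b)** every gate reads at most $L-\Delta-\Gamma$ bits from each block that does not own it.

For unowned gates, (b) follows from the choice of $\Delta$. For owned gates it follows from (a).

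Let $\alpha_j$ be the index of the owner of gate $j$, or $1$ if it is unowned. Fix a permutation $\pi$ given by Proposition 3 for this schedule, and fix $p$ so that it denotes $\pi$.

**Strategies.** A *strategy* for block $i$ assigns a Boolean function to each gate $j$ that it owns. The arguments of this function are the values of gates $1,\dots,j-1$ and the bits of the other blocks that $j$ reads. By (a), the set $\mathcal Y_i$ of strategies satisfies
$$\log|\mathcal Y_i|\le S\,2^{\Delta+\kappa+S}.\tag{2}$$
Substituting a value $x$ of block $i$ into the gates that it owns gives a strategy $Y_i(x)$.

A *state* of block $i$ is any triple $(x_i,y_i,z_i)\in\{0,1\}^L\times\mathcal Y_i\times Z$. Given a state for every block, we can run the circuit as follows. Unowned gates use their original functions, and gates owned by block $i$ follow $y_i$. In both cases the input bits are taken from $x_1,\dots,x_m$. The run *errs* if its output differs from $F_\pi(z_1,\dots,z_m)$.

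**Tests.** Fix the states of all blocks except $i$. The indicator of error is then a function $T(x,y,z)$ of the state of block $i$. We call it a *test* for block $i$. Put $Q=2^{\Delta+\lceil\Gamma/5\rceil}$. A function $\psi\colon\{0,1\}^L\times Z\to[0,1]$ is *simple* if
$$\psi(x,z)=\min_{y\in\mathcal Y_i}\ \frac1Q\sum_{r=1}^QT_r(x,y,z)\tag{3}$$
for some circuit as above, some block $i$, and some tests $T_1,\dots,T_Q$ for that block.

The minimum in (3) eliminates the gates owned by block $i$. By (b), the remaining gates are too small to describe a random function of that block. This is the reason for the next lemma.

**Lemma 5.** *There is a map $G$ such that every simple $\psi$ satisfies, for uniform independent $x$ and $z$,*
$$\mathbb E_{x,z}\,\psi(x,z)\le\mathbb E_x\,\psi(x,G(x))+\varepsilon .$$

### 5.3 From Circuits to Protocols

Fix $G$ as in Lemma 5. We distinguish two kinds of random state for block $i$.

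- An *honest* state is $(x,Y_i(x),G(x))$, with $x$ uniform.
- A *detached* state is $(x,\sigma(x,z),z)$, with $x$ and $z$ uniform and independent, for some function $\sigma$.

**Lemma 6.** *Suppose that the blocks have independent random states and that block $i$ is honest. Its state can be replaced by a detached one, independent of the others, so that the probability of error increases by at most $3\varepsilon$.*

Lemmas 5 and 6 are proved in Appendix B.

**Theorem 7.** *For all sufficiently large $m$ and all $d\ge m^5$, there is a Boolean function that has a combinational circuit of size $m+1$ and fan-in $d$, but no acyclic circuit of size at most $m^2/1000$ and fan-in $d$.*

*Proof.* Take $f_G$. The upper bound is Proposition 4. Suppose that an acyclic circuit with at most $m^2/1000$ gates computes $f_G$, and apply §5.2 to it.

When all states are honest, the run is an ordinary evaluation of the circuit, so it never errs. Apply Lemma 6 to each block in turn. We obtain functions $\sigma_1,\dots,\sigma_m$ for which the states $(x_i,\sigma_i(x_i,z_i),z_i)$ err with probability at most
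$$3m\varepsilon<2^{-m^3}\le|Z|^{-m}.$$
All the $x_i$ and $z_i$ are now independent. We can therefore fix $x_1,\dots,x_m$ so that the probability of error over $z\in Z^m$ is less than $|Z|^{-m}$. This means that it is zero.

With the $x_i$ fixed, an unowned gate depends only on earlier gates. A gate owned by block $i$ depends only on earlier gates and $z_i$. The gate values thus form a protocol with schedule $\alpha$, one of whose bits is $F_\pi(z)$. This contradicts the choice of $\pi$. ∎

Taking $m=\lfloor d^{1/5}\rfloor$ shows that, at fan-in $d$, feedback can reduce the size by a factor $\Omega(d^{1/5})$.

## 6 Binary Gates over a Large Alphabet

We now turn to fan-in two, with $\Sigma=\mathbb Z_q$. An acyclic circuit can afford to route the inputs wherever they are needed, so the obstacle must come from the truth tables of the components. These may be stored in an arbitrary encoded form.

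### 6.1 The Cyclic Circuit

To keep the cost of switching linear, we place the components on the arcs of an expander. We use two known facts.

1. There is a constant $D$ such that, for all large $n$, some directed multigraph on $n$ vertices has all in- and out-degrees equal to $D$ and satisfies $\|P-E\|\le10^{-5}$. Here $P$ is its adjacency matrix divided by $D$, all entries of $E$ are $1/n$, and the norm is the spectral norm. This follows, for instance, from [5].
2. A connected directed multigraph with $n$ vertices and all in- and out-degrees $D$ has at least $((D-1)!)^n$ Euler tours ending with a given arc. This follows from the BEST theorem [1].

Fix a graph as in the first fact. It is connected, since $\|P-E\|<1$. Number its $N=Dn$ arcs, and let $\Pi$ be the set of Euler tours $\pi(1),\dots,\pi(N)$ that end with arc $N$. Since $(D-1)!\ge(D/6)^D$, we have
$$|\Pi|\ge(D/6)^N.\tag{4}$$

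Each arc $i$ carries a table $H_i\colon\Sigma^2\to\Sigma$ and two inputs $r_i,x_i$. A further input $p\in\Sigma$ denotes a tour $\pi\in\Pi$ through a fixed surjection. Define
$$v_0=0,\qquad u_t=v_{t-1}+r_{\pi(t)},\qquad v_t=H_{\pi(t)}(u_t,x_{\pi(t)}),$$
and let $f_H$ return $v_N$.

**Proposition 8.** *The function $f_H$ has a combinational circuit of size $(2D+1)N$ and fan-in two.*

*Proof.* Each arc $i$ has a table gate computing $H_i$. For each of the $D$ arcs $i'$ entering the source of $i$, a selector gate reads $p$ and the table gate of $i'$. It returns the latter if $i'=\pi(t-1)$ and $i=\pi(t)$ for some $t\geq 2$, and returns $0$ otherwise. Another $D$ gates add the selectors and $r_i$. The table gate of $i$ reads this sum and $x_i$.

Inactive selectors settle at once. By induction, the table gate of $\pi(t)$ then settles on $v_t$. The output is the table gate of arc $N$. ∎

### 6.2 Cells, Entries and Ties

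An *entry* is a triple $e=(i,u,x)$, with value $H(e)=H_i(u,x)$. Fix $\pi$, together with a symbol $p$ denoting it, and let $\omega=(r_i,x_i)_{i\in[N]}$ be uniformly random. Step $t$ uses the entry $e_t=(\pi(t),u_t,x_{\pi(t)})$. Because of the masks $r_i$, the entries $e_1,\dots,e_N$ are independent, and each is uniform in its table.

Consider an acyclic circuit for $f_H$ with $S\le N^2$ gates. We may assume that each gate has exactly two arguments. A *cell* is a pair $(j,a)$ consisting of a gate and some $a\in\Sigma^2$. Its *content* is the value of the function of gate $j$ at $a$. An evaluation of the circuit *probes* one cell at each gate.

Let $K\ge1\ge\theta>0$ be parameters. The following two notions are relative to $\pi$.

- A cell is *heavy* if it is probed with probability greater than $K/q^2$.
- A cell that is not heavy is *tied* to an entry $e$ of table $\pi(t)$ if it is probed with probability at least $\theta$, conditionally on $e_t=e$.

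There are at most $Sq^2/K$ heavy cells. Each entry is tied to at most $S/\theta$ cells, and each cell is tied to at most $K/\theta$ entries of each table.

Ties allow us to say when the circuit performs a step. Let $\tau_t(\omega)$ be the first gate whose probed cell is tied to $e_t$, or $\infty$ if there is none. Put $\tau_{N+1}=S+1$.

Let $J$ be a set of gates. Step $t$ is *$J$-confined* on $\omega$ if $\tau_{t+1}<\infty$ and $J$ contains every gate $j<\tau_{t+1}$ whose probed cell is tied to $e_t$. Put $\rho=1/(4N^2)$. An entry $e$ is *$J$-exposed* if, for some $\pi$ and the step $t$ at which $\pi$ uses the table of $e$,
$$\Pr[\text{step } t\text{ is }J\text{-confined}\mid e_t=e]\ge\rho.$$
We write $X(J)$ for the set of $J$-exposed entries. The next lemma says that a set of gates can expose little more than it can store.

**Lemma 9.** *There are $K$ and $\theta$, depending only on $N$, with the following property. For all sufficiently large $q$ there is an $H$ such that, for every acyclic circuit for $f_H$ of fan-in two and size at most $N^2$, and every set $J$ of its gates,*
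$$|X(J)|\le\big(|J|+\tfrac14\big)q^2.$$

The proof is a compression argument, given in Appendix C.

### 6.3 The Lower Bound

**Theorem 10.** *There is a constant $c>0$ such that the following holds for all sufficiently large $m$ and all $q\ge q_0(m)$. Some function over an alphabet of size $q$ has a combinational circuit of fan-in two and size at most $m$, but no acyclic circuit of fan-in two and size less than $cm^2$.*

*Proof.* Take $n=\lfloor m/(D(2D+1))\rfloor$ and choose $H$ by Lemma 9. The upper bound is Proposition 8. Put $\beta=10^{-19}$ and $w=\lfloor\beta N\rfloor$. It suffices to derive a contradiction from an acyclic circuit for $f_H$ with $S\le wN/2$ gates.

**Typical inputs.** For $1\le a\le\lceil S/w\rceil$, let $J_a$ be the set of gates $j$ with $(a-1)w<j\le(a+1)w$. There are fewer than $N$ of these sets. Call $(\pi,\omega)$ *typical* if:

- no $e_t$ belongs to $X(\emptyset)$;
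- whenever step $t$ is $J$-confined, with $J=\emptyset$ or $J=J_a$ for some $a$, we have $e_t\in X(J)$.

Fix $\pi$. By Lemma 9, the first condition fails with probability at most $1/4$. By the definition of exposure, the second fails with probability at most $N^2\rho=1/4$. A uniform pair $(\pi,\omega)$ is therefore typical with probability at least $1/2$.

For a typical pair, no step is $\emptyset$-confined. Downward induction on $t$ gives
$$1\le\tau_1<\dots<\tau_N<\tau_{N+1}=S+1.$$
At most $S/w\le N/2$ of the differences $\tau_{t+1}-\tau_t$ exceed $w$. Put $a_t=\lceil\tau_t/w\rceil$. If $\tau_{t+1}-\tau_t\le w$, then step $t$ is $J_{a_t}$-confined. Hence there are a nondecreasing sequence $(a_t)$ in $[N]$ and a set $I\subseteq[N]$ with $|I|\ge N/2$ such that
$$e_t\in X(J_{a_t})\quad\text{for all }t\in I.\tag{5}$$
There are at most $4^N\cdot2^N$ choices of the sequence and the set.

**Counting tours.** Fix one such choice. Let $\varphi_t(i)$ be the fraction of the entries of table $i$ that lie in $X(J_{a_t})$. By Lemma 9, the mean of $\varphi_t$ is at most $(2w+\frac14)/N\le3\beta$.

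For $t\in I$, let $P_t$ be obtained from $P$ by weighting each arc $i$ by $\varphi_t(i)$. For $t\notin I$, put $P_t=P$. We bound the sum over tours by the sum over all walks of length $N$. By (4) and the independence of the $e_t$, the probability of (5) is
$$\frac1{|\Pi|}\sum_{\pi\in\Pi}\prod_{t\in I}\varphi_t(\pi(t))\ \le\ 6^N\,\mathbf 1^{\top}P_1\cdots P_N\mathbf 1\ \le\ 6^Nn\prod_{t\in I}\|P_t\|.$$

Let $t\in I$ and $\xi=\sqrt{3\beta}$. The mean row sum of $P_t$ is at most $\xi^2$, so at most $\xi n$ rows have sum greater than $\xi$. These rows are bounded entrywise by the corresponding rows of $P$. They therefore form a matrix of norm at most $\sqrt\xi+\|P-E\|$. The remaining rows form a nonnegative matrix with row sums at most $\xi$ and column sums at most $1$, which has norm at most $\sqrt\xi$. Thus
$$\|P_t\|\le2\sqrt\xi+10^{-5}\le10^{-4}.$$

Summing over all choices, a pair is typical with probability at most $n\cdot48^N\cdot100^{-N}<1/2$. This is the required contradiction. ∎

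## 7 Related and Future Work

The closest earlier result is the factor two of Riedel and Bruck [19]. It rests on counting the gates needed to make several outputs depend on all the inputs. Our bounds depend instead on the order of evaluation. Boolean gates of large fan-in have been studied by Hrubeš and Rao [10], and binary gates over large alphabets by Hansen, Lachish and Miltersen [7]. Both papers seek explicit hard functions. Ours are not explicit, since $G$ and $H$ are found by counting.

Several ingredients have a history. Proposition 3 concerns a form of pointer chasing [16, 23], and its measure of deficiency is in the spirit of Raz and McKenzie [18]. The cost of fixing an order of access in advance is a theme of work on oblivious branching programs [2, 3]. Lemma 6 is related to the simulation of auxiliary information by functions of low complexity [22, 11]. Lemma 9 combines cell sampling [17, 12] with compression in the style of Gennaro and Trevisan [6].

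The main remaining question is whether the gap is unbounded for Boolean circuits of fan-in two. A polynomial gap there would be a major result. Cyclic circuits can be evaluated in polynomial time from descriptions of length $O(m\log m)$, so it would give a superlinear circuit lower bound for a problem in P. The same model governs the quadratic loss in the approximation and fusion methods [15, 4]. More modestly, we do not know whether the exponent $5$ in Theorem 7 can be reduced to $1$, or whether the theorem survives when the acyclic circuit has fan-in $2d$.

## A Proof of Proposition 3

**Choosing the order.** Put $\ell=\lfloor m/490\rfloor$, so that $k\ell\ge S$. Cut the schedule into $k$ consecutive, possibly empty, *phases* of length at most $\ell$. Let $\nu(i,u)$ be the number of times that player $i$ speaks in phase $u$. Define
$$\Lambda(i,s)=\sum_{u=1}^s(5/6)^{s-u}\,\nu(i,u).$$
For each $s$ we have $\sum_i\Lambda(i,s)\le6\ell$, so at most $240\ell$ players have $\Lambda(i,s)>1/40$. Also, at most $m/1000$ players speak more than $m$ times in total.

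Since $240\ell+m/1000+(k-1)<m$, we can successively choose distinct players $\pi(1),\dots,\pi(k)$ such that $\pi(s)$ speaks at most $m$ times and $\Lambda(\pi(s),s)\le1/40$. Complete $\pi$ to a permutation. In particular,
$$\nu(\pi(s),u)\le\tfrac1{40}(6/5)^{s-u}\qquad(u\le s\le k).\tag{6}$$

**The adversary.** Fix a protocol with the given schedule. We maintain nonempty sets $A_i\subseteq Z$, initially equal to $Z$. During phase $t$, all inputs in $\prod_iA_i$ will agree on the bits spoken so far and on $b_1,\dots,b_{t-1}$.

For $t\le s\le k$, let $V_s\subseteq\{0,1\}^W$ be the set of words $(b_{s-W},\dots,b_{s-1})$ compatible with the already fixed values $b_r$, $r<t$. It has $2^{\min(s-t,W)}$ elements. The *deficiency* of step $s$ is
$$\delta_s=|V_s|-\log\big|\{z|_{V_s}: z\in A_{\pi(s)}\}\big|\ \ge 0.$$

When player $i$ speaks, its bit divides $A_i$ into two parts, and we keep a nonempty one. If $i=\pi(s)$ with $t\le s\le k$, we keep the part that has more restrictions to $V_s$. This increases $\delta_s$ by at most one and changes no other deficiency. As long as $s-t\ge W$, the set $V_s$ is all of $\{0,1\}^W$, and so $\delta_s\le m$.

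**The invariant.** We claim that, at the end of phase $t$,
$$\Phi_t:=\sum_{s=t}^{\min(t+W,\,k)}(2/3)^{s-t}\,\delta_s\le\tfrac34 .$$
By (6), the bits spoken during phase $t$ increase this sum by at most
$$\tfrac1{40}\sum_{j\ge0}(4/5)^j=\tfrac18.$$
All deficiencies start at zero, so the claim holds for $t=1$.

Suppose that it holds for $t$. The set $V_t$ is a singleton, so $\delta_t\in\{0,1\}$. As $\Phi_t<1$, we have $\delta_t=0$. Thus both values of $b_t$ are still possible.

Assume that $t<k$. For $t<s\le\min(t+W,k)$, the bit $b_t$ divides $V_s$ into two halves. Let $\delta_s^0$ and $\delta_s^1$ be the deficiencies computed on these halves. A restriction to $V_s$ is determined by its restrictions to the halves, so $\delta_s^0+\delta_s^1\le\delta_s$. Hence some $b\in\{0,1\}$ satisfies
$$\sum_{s=t+1}^{\min(t+W,\,k)}(2/3)^{s-t}\,\delta_s^b\le\Phi_t/2 .$$
Restrict $A_{\pi(t)}$ so that $b_t=b$.

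On passing to phase $t+1$, the weights are multiplied by $3/2$. A new term $s=t+1+W$ may also enter the sum. It contributes at most $(2/3)^Wm\le1/16$, because $2\log(3/2)>1$ and $m$ is large. Therefore
$$\Phi_{t+1}\le\tfrac34\Phi_t+\tfrac1{16}+\tfrac18\le\tfrac34,$$
which proves the claim.

At the end of phase $k$ the protocol has finished, and both values of $b_k$ are still possible. So it does not determine $F_\pi$. ∎

## B Proofs of Lemmas 5 and 6

*Proof of Lemma 5.* We count simple functions by describing them. First record $S$, $\Delta$, $i$, $\pi$, the output gate, and the set of block bits read by each gate. This takes $O(m^3L)$ bits and determines the owners and $\mathcal Y_i$.

A test for block $i$ is then determined by the following data:

- the values $x_{i'}$ and $z_{i'}$ for $i'\ne i$;
- for each gate not owned by block $i$, its value as a function of the earlier gates and the bits of $x_i$ that it reads.

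Indeed, these data allow us to carry out the run, and to evaluate $F_\pi$, for every state of block $i$. By (b), each of the truth tables has at most $2^{L-\Delta-\Gamma+S}$ bits. Recall that $L-\Delta-\Gamma\ge8L/9$ and $S\le m^2/1000$. Hence the initial record, and the data for any one test, each take at most $2^{L-\Delta-\Gamma+m^2}$ bits.

A simple function is therefore described by at most
$$(Q+1)\,2^{L-\Delta-\Gamma+m^2}\le2^{L-\Gamma/2}$$
bits. The last bound does not depend on the circuit.

Now choose $G$ uniformly at random. For a fixed $\psi$, the $2^L$ variables $\psi(x,G(x))$ are independent. By Hoeffding's inequality, the desired inequality fails with probability at most $\exp(-2\varepsilon^22^L)$. Since $\varepsilon^2\ge2^{-\Gamma/10}$, a union bound over all simple functions gives a total probability less than one. ∎

*Proof of Lemma 6.* Let $\overline T(x,y,z)$ be the probability of error when block $i$ has state $(x,y,z)$ and the other states are random. Draw $Q$ independent samples of the other states. These give tests $T_1,\dots,T_Q$, whose average we denote by $\widetilde T$.

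By (2), block $i$ has at most $2^B$ states, where
$$B=L+m^2+S2^{\Delta+\kappa+S}\le2^{\Delta+\Gamma/10}-1.$$
Here we used $\Gamma\ge40m^3$ and $L\le\Gamma^2$. On the other hand, $Q\varepsilon^2\ge2^{\Delta+\Gamma/10}\ge B+1$. By Hoeffding's inequality and a union bound, we can choose the samples so that $|\widetilde T-\overline T|\le\varepsilon$ at every state.

Let $\sigma(x,z)$ be a strategy $y$ minimising $\widetilde T(x,y,z)$, and let $\psi(x,z)$ be the minimum. Then $\psi$ is simple, and Lemma 5 gives
$$\begin{aligned}
\mathbb E_{x,z}\overline T(x,\sigma(x,z),z)&\le\mathbb E_{x,z}\,\psi(x,z)+\varepsilon\\
&\le\mathbb E_x\,\psi(x,G(x))+2\varepsilon\\
&\le\mathbb E_x\overline T(x,Y_i(x),G(x))+3\varepsilon .
\end{aligned}$$
The first and last expectations are the probabilities of error for the detached and the honest state, respectively. ∎

## C Proof of Lemma 9

We measure descriptions in *units* of $q^2\log q$ bits. Suppose that $H$ admits a circuit and a set $J$ with $|X(J)|>(|J|+\frac14)q^2$. We show that a fixed decoder can recover $H$ from a description of at most $N-\frac18$ units. For large $q$ there are fewer than $q^{Nq^2}$ such descriptions, so some $H$ admits no such circuit and set.

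We use two sampling rates $\gamma,\gamma'\in(0,1)$. The parameters depend only on $N$ and are chosen in the order $K,\gamma,\theta,\gamma'$, after which $q$ tends to infinity. Put $M=N^2+N$.

**Sampling.** Form a set $R$ by including each cell and each entry with probability $\gamma$. Form a set $R'$ by including each entry with probability $\gamma'$. All these choices are independent.

For each $e\in X(J)$, fix a tour $\pi$ and a step $t$ witnessing that it is exposed. Probabilities over $\omega$ will be conditional on $e_t=e$. Call $\omega$ *confined* if step $t$ is $J$-confined on it. For such an $\omega$, let $U(\omega)$ consist of:

- the entries $e_1,\dots,e_{t-1}$;
- the cells that are probed at gates $j<\tau_{t+1}$ outside $J$ and are not heavy.

Then $|U(\omega)|\le M$. By confinement, none of these cells is tied to $e$. Once $q^{-2}\le\theta$, any given cell or entry therefore belongs to $U(\omega)$ with probability at most $\theta$.

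Call a confined $\omega$ *usable* if $U(\omega)\subseteq R$ and, when $t<N$, also $e_{t+1}\in R'$. Let $\chi_\omega$ be the indicator of this event divided by its probability over $R,R'$. Put $\chi_\omega=0$ if $\omega$ is not confined. The random variable $\Xi=\mathbb E_\omega\chi_\omega$ has expectation at least $\rho$.

For confined $\omega$ and $\omega'$, the covariance of $\chi_\omega$ and $\chi_{\omega'}$ is:

- at most $\gamma^{-M}/\gamma'$, if they have the same entry $e_{t+1}$;
- otherwise at most $\gamma^{-M}$, if $U(\omega)$ meets $U(\omega')$;
- otherwise zero.

For independent $\omega,\omega'$, the first two cases have probability at most $q^{-2}$ and $M\theta$. The first does not arise when $t=N$. Chebyshev's inequality gives
$$\Pr_{R,R'}[\Xi<\rho/2]\le4\rho^{-2}\gamma^{-M}\big(M\theta+q^{-2}/\gamma'\big)\le\frac1{160N},$$
provided that $\theta$ is small enough in terms of $\gamma$ and $q$ is large.

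Call $e$ *recoverable* if $\Xi\ge\rho/2$. In that case the usable inputs have probability at least $\rho'=\gamma^M\gamma'\rho/2$. By Markov's inequality, we can fix $R$ and $R'$ so that each has at most four times its expected size, and at most $q^2/40$ exposed entries are not recoverable.

**The description.** We record the following data. Cells and entries are listed by name, at a cost of $O_N(\log q)$ bits each.

| Data | Units |
|---|---|
| The wiring, the output gate, $J$, and a bitmap of the recoverable entries | $o(1)$ |
| The truth tables of the gates in $J$ | $\lvert J\rvert+o(1)$ |
| For each tour, the heavy cells and their contents | $O_N(1/K)$ |
| The elements of $R$, with their contents or values | $O_N(\gamma)$ |
| The entries in $R'$ and, for each tour, the cells tied to them | $O_N(\gamma'/\theta)$ |
| The values of all entries that are not recoverable | $\le N-\lvert J\rvert-\frac14+\frac1{40}+o(1)$ |
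| For each recoverable entry, its tour and an index described below | $o(1)$ |

Choose $K$, $\gamma$ and $\gamma'$ so that the third, fourth and fifth rows each cost at most $1/40$. The total is then at most $N-\frac14+\frac4{40}+o(1)\le N-\frac18$.

**Decoding.** Let $e$ be recoverable, with tour $\pi$ and step $t$. The decoder goes through all $\omega$. It tries to compute $e_1,\dots,e_t$ from the values of the entries in $R$. It discards $\omega$ if a value that it needs is missing, or if $e_t\ne e$.

Otherwise it evaluates the circuit gate by gate, stopping at the first probed cell whose content has not been recorded. Every cell probed up to and including that one is said to be *reached*. The input $\omega$ now casts votes for the value of $e$.

- If $t<N$, then for each reached cell and each entry $(\pi(t+1),u,x)\in R'$ tied to it, $\omega$ votes for $u-r_{\pi(t+1)}$.
- If $t=N$ and the evaluation finishes, $\omega$ votes for the output.

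At most $q^{2N-2}$ inputs survive, since they all satisfy $e_t=e$. Each casts at most $N^2K/\theta$ votes.

A usable input is not discarded. Every cell that it probes before gate $\tau_{t+1}$ is heavy, or belongs to a gate in $J$, or lies in $R$, so its content has been recorded. If $t=N$, the input therefore votes for $v_N=H(e)$. If $t<N$, it reaches a cell tied to $e_{t+1}\in R'$, and votes for
$$u_{t+1}-r_{\pi(t+1)}=v_t=H(e).$$

Thus $H(e)$ receives at least $\rho'q^{2N-2}$ votes. At most $N^2K/(\theta\rho')$ symbols receive that many, and this bound is independent of $q$. The index in the last row of the table says which of them is $H(e)$. It takes a bounded number of bits per entry, so that row costs $o(1)$ units, as stated. The decoder now knows every entry of $H$. ∎
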